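\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{pro}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lem]{Definition}
\newtheorem{exa}[lem]{Example}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)}}

\newcommand{\ub}{\bar u}
\newcommand{\yb}{\bar y}
\newcommand{\Qb}{\bar Q}
\newcommand{\eps}{\varepsilon}

\title{On Strip Trees and Fusenes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A fusene is a simply connected surface made of hexagons, which may overlap itself when laid on the plane. Fusenes are the carbon skeletons of benzenoid and helicenic hydrocarbons. Harary and Read counted the tree-like ones in 1970, but the full class has been counted only by exhaustive generation. Using a tree structure akin to the one that Eu, Fu and Pan found in fighting fish, we obtain an explicit generating function for all fusenes, up to isomorphism, by the number $s$ of hydrogens, or equivalently by perimeter. Their number is asymptotic to $\kappa\mu^s/(s^3\log^2s)$, where $\kappa$ is explicit and $\mu=6\pi/(5\pi-6\sqrt3)$. We also prove that the number of fusenes with $h$ hexagons is asymptotic to $\gamma\lambda^hh^{-5/2}$, and that the number of isomers of any given formula can be computed in polynomial time.
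\end{abstract}

\maketitle

\section{Introduction}

In 1970, Harary and Read \cite{HR} found the generating function of the polyhexes without inner vertices. They allowed the hexagons to overlap in the plane, as the rings of a helicene do. If inner vertices are admitted too, one obtains the \emph{fusenes}. Their numbers, by hexagons and up to isomorphism, form the sequence \cite[A108070]{oeis}
\[
1,\ 1,\ 3,\ 7,\ 22,\ 82,\ 339,\ 1505,\ 7036,\ 33836,\dots.
\]
Extending the enumeration of Harary and Read to this class is an old problem of mathematical chemistry.

Generating functions have been found for subclasses, such as the fusenes with one inner vertex, by Cyvin, Zhang and Brunvoll \cite{CZB}. For the full class, Brinkmann, Caporossi and Hansen \cite{BCH1,BCH2} designed a generation algorithm, and the sequence above is recorded up to $26$ hexagons. We know of no earlier formula, asymptotic estimate or polynomial-time counting method, either by hexagons or by perimeter. The closest exact result concerns square cells. Motivated by Ferrari's model of random flat disks \cite{Fer}, Budd \cite{Budd} counted the subclass of rigid quadrangulations by corners, using results of Bousquet-M\'elou and Elvey Price \cite{BE}. Zonneveld \cite{Zon} encoded the same objects by trees. Both \cite{Budd} and \cite{Zon} explore the surface row by row.

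A related tree appears in the work of Eu, Fu and Pan \cite{EFP} on fighting fish, a family of directed self-overlapping surfaces introduced in \cite{DGRS}. They single out the stem cells, whose right point lies on the boundary, and show that these cells join the strips of a fish into a tree from which the surface can be regrown. They root this tree at an arbitrary strip to count all fish, and on the axis to count the symmetric ones. Like them, we work strip by strip, and we borrow the term stem cell. Our tree is rooted in similar ways, but its edges are the seams between strips. The main new difficulty is that the tree of a fusene does not determine the lengths of its strips. A second one is that rotations of order $3$ and $6$ do not preserve the tree.

\subsection{Fusenes}
A \emph{fusene} is a simple $2$-connected plane graph in which all bounded faces are hexagons, inner vertices have degree $3$, and boundary vertices have degree $2$ or $3$. Isomorphisms preserve the outer face and may reverse the orientation. The bounded faces are called \emph{cells}, and the boundary edges are called \emph{free}. A vertex of degree $2$ is called a \emph{hydrogen}, after the atom that it carries. By Euler's formula, a fusene with $h$ cells and $s$ hydrogens has $2s-6$ free edges and the chemical formula $\mathrm C_{2h+s-2}\mathrm H_s$.

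Make every cell a regular hexagon. The resulting disk is flat and simply connected, so it has a locally injective \emph{development} into the hexagonal tiling, unique up to a symmetry of the tiling. We draw the tiling so that each hexagon has two vertical edges. A \emph{fixed fusene} is a fusene with a development, taken up to translation. The dihedral group $D_6$ of order $12$ acts on fixed fusenes, and its orbits are the isomorphism classes of fusenes. Let $\phi_s$ be the number of fixed fusenes with $s$ hydrogens, and let $f_s$ be the number of isomorphism classes.

\subsection{Closed walks}
Write $\ub=1/u$, $\yb=1/y$ and
\[
\Sigma=u^2+\ub^2+(u+\ub)(y+\yb).
\]
The constant term $c_n$ of $\Sigma^n$ counts the closed walks of length $n$ on the triangular lattice. It equals $\sum_k\binom nk(-2)^{n-k}\sum_j\binom kj^3$, and the sequence begins $1,0,6,12,90,360,2040$. Put
\[
\ell(z)=\sum_{n\ge1}\frac{c_{n+1}}{6n}z^n=z+z^2+5z^3+15z^4+68z^5+\cdots,
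\]
and define power series $z=z(t)$ and $H=H(t)$ by
\begin{equation}\label{eq:H}
\ell(z)=t,\qquad H=\exp\sum_{n\ge1}\frac{c_n}{n}z^n .
\end{equation}
We need five series that are algebraic in $H$ and $H'=dH/dt$:
\begin{gather*}
P=\sqrt{H-H'},\qquad R=\sqrt{H+H'/3},\\
U=\frac{R+P}2,\qquad V=\frac{R-P}4,\qquad S=\frac{U+\sqrt{U^2+2H'/3}}2 .
\end{gather*}
All roots of series are taken with constant term $1$.

\subsection{Main results}
Section \ref{sec:tree} describes the tree formed by the strips of a fusene. In Section \ref{sec:marked} we root it at a marked strip and solve the resulting equations.

\begin{thm}\label{thm:fixed}
The generating function of fixed fusenes is
\[
\sum_s\phi_st^s=1+3t^2-2t^3-H(t)=t^6+3t^8+2t^9+12t^{10}+18t^{11}+65t^{12}+\cdots .
\]
\end{thm}

In Section \ref{sec:sym} we count the fixed fusenes invariant under each element of $D_6$. This gives our main result, an analogue of the Harary--Read formula for the whole class.

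\begin{thm}\label{thm:main}
The generating function of fusenes up to isomorphism is
\begin{align*}
\sum_sf_st^s&=1-t^3-\frac1{12}\Big(H(t)+P(t^2)+2P(t^3)^{2/3}+2P(t^6)^{1/3}\Big)\\
&\qquad-\frac14\bigg(U(t^2)+S(t^2)+\frac{\big(tS(t^2)-V(t^2)\big)^2}{S(t^2)}\bigg)\\
&=t^6+t^8+t^9+3t^{10}+2t^{11}+12t^{12}+14t^{13}+50t^{14}+97t^{15}+\cdots .
\end{align*}
\end{thm}

The singularity analysis of this series is carried out in Section \ref{sec:asy}.

\begin{thm}\label{thm:asy}
Let $\tau=\frac56-\frac{\sqrt3}\pi$, so that $1/\tau=3.5460\ldots$. As $s\to\infty$,
\[
f_s\sim\kappa\,\frac{\tau^{-s}}{s^3\log^2s},\qquad
\kappa=\frac{\pi\tau^2}{6\sqrt3}\exp\sum_{n\ge1}\frac{c_n}{n6^n}\approx0.0287 .
\]
The series $\sum f_st^s$ is not D-finite.
\end{thm}

The exponent $-3$ is the one Ferrari \cite{Fer} predicted for flat disks, and a squared logarithm also occurs in \cite{BE,Budd}. Counting by cells, which we do in Section \ref{sec:cells}, leads to a different exponent.

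\begin{thm}\label{thm:cells}
The following hold for fusenes up to isomorphism.
\begin{enumerate}
\item The number of fusenes with $h$ cells and $s$ hydrogens can be computed in time polynomial in $h$.
\item There are constants $\gamma>0$ and $\lambda>1$ such that the number of fusenes with $h$ cells is asymptotic to $\gamma\lambda^hh^{-5/2}$.
\end{enumerate}
\end{thm}

\section{A tree structure on the strips of a fusene}\label{sec:tree}

This section collects the geometric facts that we need, beginning with the symmetries.

\begin{lem}\label{lem:aut}
A fixed fusene $F$ has no nontrivial automorphism. If $F$ is invariant under $g\in D_6$, $g\ne1$, then there is a unique isometry of $F$ with linear part $g$. Its fixed set is one interior point if $g$ is a rotation. If $g$ is a reflection, its fixed set is one segment, which meets the boundary exactly at its ends.
\end{lem}

\begin{proof}
An automorphism of the underlying fusene acts on the disk as an isometry of finite order. By Ker\'ekj\'art\'o's theorem \cite{CK}, a homeomorphism of finite order of a closed disk is conjugate to a rotation or a reflection. In particular it has a fixed point. If its linear part is trivial, then it is the identity near that point, where the development is injective, and hence everywhere. All the assertions follow.
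\end{proof}

\begin{defi}
A \emph{strip} of a fixed fusene is a maximal sequence of cells glued along vertical edges. A strip with $k$ cells has an upper and a lower \emph{side}, each a zigzag of $2k$ edges. The vertices of a side are alternately \emph{joints} (ends of vertical edges of the strip) and \emph{tips} (top or bottom vertices of its cells). A \emph{stem cell} is a cell with a tip on the boundary. A \emph{seam} is a maximal path of non-vertical inner edges.
\end{defi}

As in a fighting fish, the stem cells delimit the places where one strip is attached to another.

\begin{lem}\label{lem:tree}
Let $F$ be a fixed fusene.
\begin{enumerate}
\item Each seam lies on the upper side of one strip and on the lower side of another. At each end of the seam, one of these two strips ends. For the other strip this point is the tip of a stem cell, and its side continues with a free edge.
\item The graph whose vertices are the strips and whose edges are the seams is a tree.
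\item Conversely, every gluing of finitely many strips in the pattern of a tree that obeys \textup{(i)} is a fixed fusene.
\end{enumerate}
\end{lem}

\begin{proof}
A vertex of the tiling belongs to three hexagons. Two of them share a vertical edge, and the vertex is a tip of the third. So the two non-vertical edges at an inner vertex of $F$ are inner and separate the same two strips. A boundary vertex on a seam belongs to exactly two cells. It is a tip of one of them, and its other two edges are free. One of these edges is vertical, which proves (i).

The seams are therefore disjoint cross-cuts of a disk, and cutting along them leaves the strips. This proves (ii).

In (iii) we glue disks along disjoint boundary arcs in the pattern of a tree, so the result is a disk. A vertex in the interior of a seam is surrounded by three cells. Every other vertex is on the boundary and belongs to one or two cells. The graph is simple because it has a locally injective development, and it is $2$-connected because every face is bounded by a cycle.
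\end{proof}

We measure abscissas in units of half the width of a cell, so that each non-vertical edge has width $1$. The extreme abscissas of a fusene are attained on its boundary. Hence a fusene with $n$ free edges has at most $n/2$ strips, each with at most $n$ cells, and there are finitely many such fusenes.

\section{On fusenes with a marked strip}\label{sec:marked}

The aim of this section is to prove Theorem \ref{thm:fixed}. Give each free edge the weight $x$, and put $t=x^2$. A fusene with $s$ hydrogens then has weight $t^{s-3}$. We work in $\mathbb Q[u,\ub][[x]]$. For $G=\sum_kG_ku^k$ in this ring, let $\bar G=G(\ub)$, and let $[G]_{>0}$ and $[G]_{\le0}$ be the parts with positive and nonpositive exponents of $u$. The words \emph{degree}, \emph{even} and \emph{odd} refer to $u$.

\subsection{Branches and decorated sides}
Cut a fixed fusene along a seam, and keep the part containing the strip above the seam. We call this part a \emph{branch}, and this strip its \emph{base}. Each edge of the seam has weight $u$, and each other boundary edge of the branch has weight $x$. We distinguish three types.
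\begin{itemize}
\item The series $A$ counts the branches whose seam is the whole lower side of the base.
\item The series $B$ counts those whose seam contains the left end of this side but not the right end. It also counts their mirror images.
\item The series $C$ counts those whose seam contains neither end.
\end{itemize}
The boundary of a branch is a closed path of even length. So a branch with a seam of length $k$ has $k+2j$ other boundary edges, for some $j\ge0$. In particular $A$, $B$ and $C$ belong to our ring. The series $A$ and $C$ are even, and $B$ is odd.

A \emph{decorated side} is the upper side of a strip together with the branches attached to it. Its weight is $u^kx^n$, where $k$ is its length and $n$ is the number of free edges on it and on these branches. An \emph{overhang} is the part of a decorated side from the tip of a stem cell to the right end, provided that this part begins with a free edge. Let $T$ and $Q$ count decorated sides and overhangs. By reflection, the same series serve for lower sides and for overhangs to the left. Put
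\[
m=1-tu^2(1+A),\qquad M=1/m,\qquad \beta=1+xuB .
\]

\begin{lem}\label{lem:system}
We have
\begin{gather}
T=C+M\beta^2-1,\qquad Q=xuM\beta,\label{eq:TQ}\\
A=tT,\qquad B=[A\Qb]_{>0},\qquad C=[A\Qb^2]_{>0}=[B\Qb]_{>0}.\label{eq:ABC}
\end{gather}
The decorated sides of length $k>0$ that begin with a free edge have total weight $u^kQ_{k+1}/x$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:tree}, branches are attached to a side independently, under the following rules. A branch of type $C$ covers the whole side. One of type $B$ runs from an end of the side to a tip, where it meets a free edge. One of type $A$ runs between two tips and is flanked by two free edges.

If there is no branch of type $C$, cut the side at the joints that lie on no seam. A piece between two consecutive such joints consists of two free edges, possibly separated by a branch of type $A$. It contributes $tu^2(1+A)$. At each end of the side there may be one further piece, which contributes $xuB$. Discarding the empty side gives the formula for $T$. Likewise $M\beta-1$ counts the sides that begin with a free edge, and $xuM\beta$ counts the overhangs.

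The base of a branch has two free vertical edges and a decorated upper side. Its lower side consists of the seam and of zero, one or two overhangs, according to the type. The length of the seam is the length of the side minus those of the overhangs, and it must be positive. This gives \eqref{eq:ABC}. The last equality holds because $\Qb$ has only negative exponents.
\end{proof}

\subsection{A factorization}
Let $\Phi_1=\sum\phi_st^s$, and define
\[
v=x(Q+\Qb),\qquad w=t-t^2-\Phi_1'(t)/6 .
\]
The series $v$ is odd, $\bar v=v$ and $v_1=t$. Both $v$ and $1-m$ are series in $t$ with nonnegative coefficients. We solve the system by finding two symmetric expressions of bounded degree, in the spirit of Tutte's method of invariants (see \cite{BBR}).

\begin{pro}\label{pro:K}
There is a series $H_0\in1+t\,\mathbb Q[[t]]$ such that
\begin{equation}\label{eq:inv}
m\bar mv=w(u+\ub),\qquad m\bar m(1+v^2)=H_0-w(u^2+\ub^2).
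\end{equation}
Equivalently,
\begin{equation}\label{eq:K}
K(u,y):=m\bar m(1-yv)(1-\yb v)=H_0-w\Sigma .
\end{equation}
\end{pro}

\begin{proof}
A hydrogen occupies one of six positions on its cell, and rotation by $\pi/3$ permutes these positions cyclically. By Lemma \ref{lem:aut}, the fixed fusenes with a marked hydrogen in a given position therefore have total weight $\sum_s\frac s6\phi_st^{s-3}=\Phi_1'/(6t^2)$.

Root the tree at the strip of the marked hydrogen. A hydrogen in the lower left position amounts to a marked strip whose lower side begins with a free edge. A hydrogen in the bottom position amounts to a marked strip whose lower side is split into two overhangs. Hence
\begin{equation}\label{eq:marked}
x^{-1}[u^{-1}]A\Qb=[u^0]A\Qb^2=[u^0]B\Qb=\frac{\Phi_1'}{6t^2}.
\end{equation}

From $mQ=xu\beta$ and $B=[A\Qb]_{>0}$ we get
\[
mv=tu+x(1-tu^2)\Qb-x^3u^2[A\Qb]_{\le0}.
\]
Since $A\Qb$ is odd, $mv$ has degree at most $1$. By \eqref{eq:marked}, its coefficient of $u$ is $w$. The same is true of $m\bar mv$, which is also odd and invariant under $u\mapsto\ub$. This proves the first identity.

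Next, $tM\beta^2=A+t-tC$ and $C=[B\Qb]_{>0}$ give
\[
\beta v=tuM\beta^2+x\Qb+tuB\Qb=uA+tu+x\Qb+tu[B\Qb]_{\le0}.
\]
Therefore
\[
m+tu\beta v=1-(t-t^2)u^2+x^3u\Qb+t^2u^2[B\Qb]_{\le0}
\]
has degree at most $2$, and its coefficient of $u^2$ is $-w$ by \eqref{eq:marked}. As $m\bar mv=tu\beta\bar m+t\ub\bar\beta m$, we have
\[
m\bar m(1+v^2)=\bar m\,(m+tu\beta v)+t\ub\bar\beta\,mv .
\]
The last term has degree at most $0$. So the left side has degree at most $2$, with coefficient $-w$ at $u^2$. It is even and invariant under $u\mapsto\ub$, and the second identity follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fixed}]
Put $z=w/H_0$ and take logarithms in \eqref{eq:K}:
\[
\log m+\log\bar m+\log(1-yv)+\log(1-\yb v)=\log H_0-\sum_{n\ge1}\frac{z^n\Sigma^n}n .
\]
On the left, the coefficient of $u^0y^0$ is $0$ and that of $uy$ is $-v_1=-t$. The corresponding coefficients of $\Sigma^n$ are $c_n$ and $c_{n+1}/6$. Thus $z$ and $H_0$ satisfy \eqref{eq:H}, and $H_0=H$. Since $c_1=0$, we have $\sum_{n\ge1}c_nz^{n-1}=6z\ell'(z)$. Differentiating \eqref{eq:H} now gives
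\begin{equation}\label{eq:Hprime}
H'=6zH=6w=6t-6t^2-\Phi_1' ,
\end{equation}
and we conclude by integrating.
\end{proof}

\section{Wedges and symmetric fusenes}\label{sec:sym}

Here we prove Theorem \ref{thm:main}. For $k=2,3,6$, let $\Phi_k(t)$ count by hydrogens the fixed fusenes invariant under rotation by $2\pi/k$. Let $\Psi_1(t)$ and $\Psi_2(t)$ count those invariant under reflection in a horizontal and in a vertical line, respectively. We root each such fusene at the fixed set given by Lemma \ref{lem:aut}. By \eqref{eq:K} and \eqref{eq:Hprime},
\begin{equation}\label{eq:values}
K(1,1)=P^2,\qquad K(1,-1)=K(-1,1)=R^2 .
\end{equation}

\subsection{Walks in a sector}
Write $-\log K=\sum\ell_{ij}u^iy^j$, so that $\ell_{00}=0$ and $\ell_{11}=t$. Draw the pair $(i,j)$ at the point $(i/2,j\sqrt3/2)$, and let $\arg(i,j)$ be the argument of this point. The monomials of $\Sigma$ become the six unit vectors of the triangular lattice. Since $K=H-w\Sigma$, the coefficients $\ell_{ij}$ are invariant under $D_6$. The symmetry that was lost by choosing horizontal strips is thus restored. For an interval $I$ of angles, put
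\[
E_I(u,y)=\exp\Big(-\sum_{\arg(i,j)\in I}\ell_{ij}u^iy^j\Big).
\]
By \eqref{eq:K}, $E_{(0,\pi)}=1-yv$.

Consider walks from the origin with steps $(d,1)$, where such a step has weight $v_du^dy$. The next lemma is the factorization of Spitzer \cite{Spi}, in the formal setting of Gessel \cite{Ges}.

\begin{lem}\label{lem:walk}
Let $0<\theta<\pi$. The walks whose points, apart from the origin, all have argument in $(0,\theta)$ are counted by $1/E_{(0,\theta)}$. The walks stopped at their first exit from this sector are counted by $1-E_{[\theta,\pi)}$.
\end{lem}

\begin{proof}
Call the two series $Z$ and $Z^*$. Appending one step gives $yvZ=Z-1+Z^*$, that is,
\[
ZE_{(0,\theta)}=(1-Z^*)/E_{[\theta,\pi)} .
\]
Apart from the constant term $1$, the left side is supported on arguments in $(0,\theta)$ and the right side on arguments in $[\theta,\pi)$. So both sides equal $1$.
\end{proof}

\subsection{Symmetries of order two}

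\begin{pro}\label{pro:two}
With $P$, $U$, $V$ and $S$ evaluated at $x^2$, we have
\begin{enumerate}
\item $\Psi_1(x)=1-x^2-U$ and $\Phi_2(x)=1-3x^2-P$;
\item $\Psi_2(x)=1+x^2-2x^3-S-(xS-V)^2/S$.
\end{enumerate}
\end{pro}

\begin{proof}
Half of the boundary has $s-3$ edges. So it suffices to count the possible halves and multiply by $x^3$.

(i) A horizontal axis is the middle line of a strip. The fusene is determined by the decorated upper side of this strip, which is arbitrary. Counting one vertical edge as well, and setting $u=1$, we get $\Psi_1(x)=x^4T(1)=tA(1)$.

The centre of a half-turn is the centre of a cell or the midpoint of an inner edge. So exactly one strip or seam is invariant. An invariant strip again contributes $tA(1)$. The two ends of an invariant seam are ends of different strips. The fusene is then determined by an arbitrary branch of type $B$, in either of its two mirror forms. Hence $\Phi_2(x)=tA(1)+2x^3B(1)$.

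Now $m(1)=1-t-tA(1)$ and $m(1)v(1)=2t+2x^3B(1)$. By \eqref{eq:K} and \eqref{eq:values},
\begin{equation}\label{eq:m1}
m(1)\big(1-v(1)\big)=P,\qquad m(1)\big(1+v(1)\big)=R .
\end{equation}
Both formulas follow.

(ii) A vertical axis runs alternately through cells and along vertical edges. It crosses $p\ge1$ symmetric strips, with $r_1,\dots,r_p$ cells from top to bottom. Their right ends have abscissas $r_1,\dots,r_p$ relative to the axis. Two consecutive strips are joined by a seam, beyond which the longer one has an overhang of length $|r_{i+1}-r_i|$. Together with one vertical edge, this overhang has total weight $v_{r_{i+1}-r_i}$.

The top end of the axis is a boundary vertex, so by symmetry both edges of the upper side at this vertex are free. It is a tip if $r_1$ is odd and a joint if $r_1$ is even. By Lemma \ref{lem:system}, the right half of this side has total weight
\[
Q_{r_1}+Q_{r_1+1}/x=(xv_{r_1}+v_{r_1+1})/x^2 ,
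\]
where one of the two terms vanishes. The same applies at the bottom. All these choices are independent by Lemma \ref{lem:tree}(iii). One vertical edge remains to be counted, and we obtain
\[
\Psi_2(x)=\sum_{p\ge1}\ \sum_{r_1,\dots,r_p\ge1}(xv_{r_1}+v_{r_1+1})\,v_{r_2-r_1}\cdots v_{r_p-r_{p-1}}\,(xv_{r_p}+v_{r_p+1}).
\]
For $a,b\in\{0,1\}$, let $J_{ab}=J_{ba}$ count the nonempty walks on $\mathbb Z$ from $-a$ to $-b$, with step weights $v_d$, whose intermediate points are positive. Removing the walks with a single step gives
\[
\Psi_2(x)=x^2J_{00}+2x(J_{01}-t)+J_{11}.
\]
By translation, $J_{00}$ also counts the walks from $-1$ to $-1$ whose intermediate points are nonnegative. Cutting these at their visits to $0$ gives $J_{00}=J_{11}+J_{01}^2/(1-J_{00})$. It remains to show that $1-J_{00}=S$ and $J_{01}=V$.

Let $\sigma=\exp(-\sum_{j>0}\ell_{0j})$. Lemma \ref{lem:walk}, with $\theta=\pi/2$ and $y=1$, gives
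\[
1-J_{00}=\sigma,\qquad J_{01}=\sigma\sum_{j>0}\ell_{-1,j}=\frac\sigma2\sum_{j}\ell_{1j}.
\]
The series $N=E_{(-\pi/2,\pi/2]}(u,1)$ has no negative powers of $u$, and $N\bar N=K(u,1)$. So $N=K(u,1)/\bar N$ has degree at most $2$, and
\[
N=\sigma-2J_{01}u-(w/\sigma)u^2 .
\]
By \eqref{eq:values}, $N(1)=P$ and $N(-1)=R$. Thus $J_{01}=V$ and $\sigma-w/\sigma=U$. As $4w=2H'/3$, the last equation gives $\sigma=S$.
\end{proof}

\subsection{Rotations of order three and six}
A \emph{ray} starts at the centre of a cell, in a direction that is a multiple of $\pi/3$, and runs straight until it reaches the midpoint of a free edge. Its \emph{length} is the number of cells that it visits.

\begin{defi}
Let $\alpha\in\{\pi/3,2\pi/3\}$. The two rays of directions $0$ and $\alpha$ from the centre of a cell cut a fixed fusene into two parts. The part containing the angle $\alpha$ is called an \emph{$\alpha$-wedge}. Its two free half-edges together have weight $x$. Let $W_\alpha(p,r)$ be the total weight of the $\alpha$-wedges whose slanted ray has length $p$ and whose horizontal ray has length $r$.
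\end{defi}

Reflection in the bisector shows that $W_\alpha(p,r)=W_\alpha(r,p)$. Put $\eps=1$ if $\alpha=\pi/3$, and $\eps=-1$ if $\alpha=2\pi/3$.

\begin{lem}\label{lem:wedge}
We have
\[
1+x^{3\alpha/\pi}\sum_{p,r\ge1}W_\alpha(p,r)\,u^{2r-\eps p}y^p=\frac1{E_{(0,\pi-\alpha)}} .
\]
\end{lem}

\begin{proof}
Let $O_1,\dots,O_p$ be the cells of the slanted ray, from top to bottom. Let $r_i\ge1$ be the length of the ray of direction $0$ from $O_i$, so that $r_p=r$. Put $r_0=0$ and $d_i=2(r_i-r_{i-1})-\eps$. These horizontal rays cut the wedge into $p$ pieces.

For $i\ge2$, the number $d_i$ is the difference between the abscissas of the right ends of the strips of $O_i$ and $O_{i-1}$. The piece between their rays contains the right end of the seam that joins them. By Lemma \ref{lem:tree}, this piece is determined by an overhang of length $|d_i|$. It also has two vertical half-edges, so its total weight is $v_{d_i}$.

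Consider the top piece. If $\alpha=\pi/3$, the upper right edge of $O_1$ is free, and the piece is given by an overhang of length $2r_1-1=d_1$. Its total weight is $v_{d_1}/x$. If $\alpha=2\pi/3$, the upper left edge of $O_1$ is free, and the piece is given by a decorated side of length $2r_1=d_1-1$ that begins with a free edge. Its total weight is $v_{d_1}/x^2$.

Conversely, choose any positive $r_i$ and any such pieces, and complete the cut cells. By Lemma \ref{lem:tree}(iii) the result is a fixed fusene, so the pieces do form a wedge. Finally, the walk with steps $(d_i,1)$ visits the points $(2r_i-\eps i,\,i)$, and $r_i\ge1$ says exactly that this point has argument in $(0,\pi-\alpha)$. Now apply Lemma \ref{lem:walk}.
\end{proof}

Symmetric fusenes correspond to diagonal terms of this series. These can be extracted by comparing the wedge with its mirror image.

\begin{pro}\label{pro:rot}
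We have $\Phi_6(t)=1-P(t^6)^{1/3}$ and $\Phi_3(t)=1-2t^3-P(t^3)^{2/3}$.
\end{pro}

\begin{proof}
Let $e=2-\eps$, and set $y=\ub^e$ in Lemma \ref{lem:wedge}. The left side becomes
\[
X=\sum_{n\in\mathbb Z}\xi_nu^{2n}:=1+x^{3\alpha/\pi}\sum_{p,r\ge1}W_\alpha(p,r)\,u^{2(r-p)},
\]
and $\bar X=X$. Rays pass through no vertex, so gluing wedges along matching rays creates no new type of vertex.

A rotation of order $6$ fixes the centre of a cell. The six rays from this point cut the fusene into six copies of a $\pi/3$-wedge with $p=r$, and every such wedge occurs. Its weight is $x^{(2s-6)/6}$. Thus, for $\alpha=\pi/3$,
\begin{equation}\label{eq:six}
\Phi_6(t^{1/6})=\xi_0-1 .
\end{equation}

A rotation of order $3$ fixes the centre of a cell or an inner vertex. In the first case we get three copies of an arbitrary $2\pi/3$-wedge with $p=r$. In the second case, the centres of the three cells at the vertex form a triangle. It points up or down, and the half-turn in $D_6$ exchanges these two possibilities. Suppose that it points up, and extend its sides to rays of directions $0$, $2\pi/3$ and $4\pi/3$. These rays cut the fusene into the triangle and three copies of an arbitrary $2\pi/3$-wedge with $p=r+1$. Thus, for $\alpha=2\pi/3$,
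\begin{equation}\label{eq:three}
\Phi_3(t^{1/3})=\xi_{-1}+\xi_0+\xi_1-1 .
\end{equation}

The lattice points with argument in $[\pi-\alpha,\pi)$ are the points $(2r-\eps p,p)$ with $p\ge1$ and $r\le0$. Hence
\[
E_{[\pi-\alpha,\pi)}(u,\ub^e)=\bar G,\qquad\text{where } G=\sum_{n\ge0}g_nu^{2n},\quad g_0=1,\quad g_1=-t .
\]
The rotations of this sector by multiples of $\alpha$ partition the punctured plane. Since the $\ell_{ij}$ are invariant under rotation, $G(1)=K(1,1)^{\alpha/2\pi}=P^{\alpha/\pi}$.

Lemma \ref{lem:wedge} and $E_{(0,\pi)}=1-yv$ give $(1-\ub^ev)X=\bar G$. Replacing $u$ by $\ub$ gives $(1-u^ev)X=G$. Eliminating $v$, we find $(1-u^{2e})X=G-u^{2e}\bar G$, that is,
\[
\xi_n-\xi_{n-e}=g_n-g_{e-n}\qquad(n\in\mathbb Z),
\]
where $g_n=0$ for $n<0$. For $e=1$, summing over $n\ge1$ gives $\xi_0=2-G(1)$. For $e=3$, summing over $n\ge2$ gives $\xi_{-1}+\xi_0+\xi_1=2-2t-G(1)$. Substitute these values in \eqref{eq:six} and \eqref{eq:three}.
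\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The horizontal and vertical reflections represent the two conjugacy classes of reflections in $D_6$. By Burnside's lemma,
\begin{equation}\label{eq:burn}
12\sum_sf_st^s=\Phi_1+\Phi_2+2\Phi_3+2\Phi_6+3\Psi_1+3\Psi_2 .
\end{equation}
Now use Theorem \ref{thm:fixed} and Propositions \ref{pro:two} and \ref{pro:rot}.
\end{proof}

\begin{exa}
The coefficients of $t^{12}$ in $\Phi_1,\Phi_2,\Phi_3,\Phi_6,\Psi_1,\Psi_2$ are $65$, $19$, $5$, $1$, $9$, $7$. So $f_{12}=144/12=12$. These twelve fusenes are the five isomers $\mathrm C_{18}\mathrm H_{12}$, the three isomers $\mathrm C_{20}\mathrm H_{12}$, the three isomers $\mathrm C_{22}\mathrm H_{12}$, and coronene.
\end{exa}

\section{Fusenes with many hydrogens}\label{sec:asy}

We turn to Theorem \ref{thm:asy}, for which we first locate the dominant singularity of $H$.

\subsection{Properties of the series $H$}
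Let $\nu$ be the law of $2\cos\theta_1+2\cos\theta_2+2\cos(\theta_1+\theta_2)$ for independent uniform angles. Its moments are the $c_n$. Its support is $[-3,6]$, which is also the range of $\Sigma$ on $|u|=|y|=1$. We have
\[
\Gamma(z):=\sum_{n\ge0}c_nz^n=\int\frac{d\nu(\zeta)}{1-z\zeta},\qquad
\ell'(z)=\frac{\Gamma(z)-1}{6z^2}=\frac16\int\frac{\zeta^2\,d\nu(\zeta)}{1-z\zeta}.
\]
So $\ell$ and $\sum c_nz^n/n$ extend analytically to
\[
\Omega=\mathbb C\setminus\big((-\infty,-1/3]\cup[1/6,\infty)\big).
\]
For $z\in\Omega$, the numbers $1-z\zeta$ form a segment that avoids $0$. Their inverses lie in an open half-plane bounded by a line through $0$, and hence $\ell'(z)\ne0$.

The trigonometric polynomial above has a unique maximum on the torus, near which it equals $6-2(\theta_1^2+\theta_1\theta_2+\theta_2^2)+\cdots$. By the analytic Morse lemma, $\nu$ has a density near $6$ that is analytic at $6$, with value $1/(4\pi\sqrt3)$. Writing $1-6z=e^{-\Lambda}$, we deduce that
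\begin{equation}\label{eq:log}
\Gamma(z)=a(e^{-\Lambda})\Lambda+b(e^{-\Lambda}),\qquad a_0:=a(0)=\frac{\sqrt3}{2\pi},
\end{equation}
near $z=1/6$, where $a$ and $b$ are analytic at $0$. In particular $\ell(1/6)$ is finite.

\begin{lem}\label{lem:circle}
We have $\ell(1/6)=\tau$. The series $H$ converges for $|t|\le\tau$, and it continues analytically to every point $t\neq\tau$ of the circle $|t|=\tau$.
\end{lem}

\begin{proof}
For the moment let $\tau$ denote $\ell(1/6)$. Since $\ell'>0$ on $[0,1/6)$, the functions $z$, $H$, $w$, $P$ and $R$ are analytic and bounded along $[0,\tau)$. Here $P^2=H(1-6z)$ and $R^2=H(1+2z)$. By Pringsheim's theorem and monotone convergence, $\Phi_1$ and $\Phi_1'$ converge at $\tau$. So $H$ and $w$ converge on the closed disk.

By \eqref{eq:m1}, the same argument applies to the nonnegative series $1-m(1)=1-U$ and $v(1)=(R-P)/(R+P)$. At $\tau$, the first is less than $1$ and the second equals $1$. So for $|u|=1$ and $|t|\le\tau$ we have $m\ne0$ and $|v|\le1$. The series $v$ contains the monomials $tu$, $t\ub$ and $t^2u^3$, so $|v|=1$ forces $t=\tau$.

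Let $|t|\le\tau$ and $t\ne\tau$. By \eqref{eq:K}, $H-w\zeta\ne0$ for all $\zeta\in[-3,6]$. Thus $H\neq0$ and $z=w/H\in\Omega$. The identities \eqref{eq:H} persist by analytic continuation and continuity. Since $\ell'(z)\ne0$, the inverse function theorem continues $z$, and hence $H$, to a neighbourhood of $t$.

Finally, let $t=\tau$, $u=e^{i\theta}$ with $0\le\theta\le\pi$, and $c=\cos\theta$. Then $H=6w$, and \eqref{eq:inv} gives $cv^2-2(2-c^2)v+c=0$. As $|v|\le1$, we get $cv=2-c^2-\sin\theta\sqrt{4-c^2}$. Therefore
\[
\tau=v_1=\frac1\pi\int_0^\pi cv\,d\theta=\frac32-\frac1\pi\int_{-1}^1\sqrt{4-c^2}\,dc=\frac56-\frac{\sqrt3}\pi .\qedhere
\]
\end{proof}

\subsection{A proof of Theorem \ref{thm:asy}}
Put $\delta=\tau-t$. Integrating $\ell'$ by means of \eqref{eq:log} gives
\[
\delta=e^{-\Lambda}\big(\tilde a(e^{-\Lambda})\Lambda+\tilde b(e^{-\Lambda})\big),
\]
where $\tilde a$ and $\tilde b$ are analytic at $0$ and $\tilde a(0)=a_0$. Let $\delta$ be small with $|\arg\delta|<3\pi/4$. Then the map
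\[
\Lambda\mapsto\log(1/\delta)+\log\big(\tilde a(e^{-\Lambda})\Lambda+\tilde b(e^{-\Lambda})\big)
\]
is a contraction of the disk with centre $\log(1/\delta)$ and radius $\frac12\log|1/\delta|$. Its fixed point is analytic in $\delta$, real for $\delta>0$, and satisfies $\Lambda\sim\log(1/\delta)$. Together with Lemma \ref{lem:circle}, this continues $H$ to a $\Delta$-domain at $\tau$, in the sense of \cite[Chapter VI]{FS}.

From $H'=6zH$ and $dz/dt=6z^2/(\Gamma-1)$ we get $H''=36z^2H\,\Gamma/(\Gamma-1)$. As $t\to\tau$ we have $\Gamma\sim a_0\Lambda$ and $\Gamma'(z)\sim6a_0e^{\Lambda}$, so
\[
\Phi_1'''=\frac{216z^4H\,\Gamma'(z)}{(\Gamma-1)^3}+O(1)\sim\frac{H(\tau)e^\Lambda}{a_0^2\Lambda^3}\sim\frac{H(\tau)}{a_0\,\delta\log^2(1/\delta)} .
\]
By the transfer theorems \cite[Theorems VI.2 and VI.3]{FS}, a function that is analytic in a $\Delta$-domain at $1$, and asymptotic there to $(1-t)^{-1}\log^{-2}\frac1{1-t}$, has coefficients asymptotic to $\log^{-2}n$. Hence
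\[
\phi_s\sim\frac{H(\tau)\tau^2}{a_0}\cdot\frac{\tau^{-s}}{s^3\log^2s}.
\]
The other five series in \eqref{eq:burn} have nonnegative coefficients, and their formulas show that they are analytic along $[0,\sqrt\tau)$. So they converge for $|t|<\sqrt\tau$, and $f_s\sim\phi_s/12$. This is the stated estimate.

The finite singularities of a D-finite series with rational coefficients are algebraic numbers. Since $\tau$ is transcendental, $\sum f_st^s$ is not D-finite. \qed

\section{Enumeration by the number of cells}\label{sec:cells}

In this section each cell receives a further weight $q$. Lemma \ref{lem:system} remains valid, except that $A=tT$ becomes
\begin{equation}\label{eq:q}
A(u)=t\,T(q^{1/2}u).
\end{equation}
Rooting the tree at the strip of a marked cell shows that the fixed fusenes with a marked cell are counted by
\begin{equation}\label{eq:cell}
\Pi=t\sum_{k\ge1}kq^kT_{2k}^2 .
\end{equation}

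\subsection{Exact enumeration}

\begin{proof}[Proof of Theorem \ref{thm:cells}(i)]
The coefficients of $q^h$ in $A,B,C,T,Q$ are polynomials in $x$ and $u$ of degree $O(h)$. Their own coefficients have $O(h)$ digits, because there are only exponentially many plane maps with $O(h)$ edges. The equations compute these polynomials, in the order listed, from the coefficients of lower powers of $q$. This takes polynomial time, and \eqref{eq:cell} then gives the numbers of fixed fusenes.

In Section \ref{sec:sym}, each symmetric fusene was encoded by a decorated side, by a branch, or by a sequence $r_1,\dots,r_p$ with independent pieces that depend only on consecutive terms. The number of cells is determined by $p$, $r_p$, $\sum r_i$ and the number of cells in the attached branches. The sums over sequences can therefore be computed one term at a time, keeping track of $i$, $r_i$, and the numbers of cells and free edges so far. There are polynomially many such states. Burnside's lemma finishes the computation.
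\end{proof}

\subsection{Asymptotic enumeration}
From now on $x=1$. Let $q_0>0$ be the radius of convergence of $\Pi$. Stacking strips of one cell gives $2^{h-1}$ fixed fusenes, so $q_0<1$. A branch is a fusene with a marked boundary path, so all the series $A_k,B_k,C_k$ converge for $q<q_0$.

\begin{lem}\label{lem:bound}
At $q=q_0$, the sequences $(A_k)$, $(B_k)$ and $(C_k)$ are bounded, and there is $\rho\in(q_0^{1/4},1)$ with $\rho^2(1+A(\rho))<1$.
\end{lem}

\begin{proof}
For $0<q<q_0$, the equations give $B_1\ge A_2\ge qC_2$ and $C_2\ge A_4\ge q^2B_1^2$. So $B_1\le q^{-3}$ and $C_2\le q^{-4}$, and these bounds pass to $q_0$. The inequality $M\ge u^2M$ holds coefficientwise, and so do its analogues for $Q$ and $Q^2$. It follows that $A_k\le B_1$, $B_k\le B_1$ and $C_k\le C_2$.

Hence, at $q_0$, the function $M=1/m$ is meromorphic in $|u|<1$. Moreover
\[
\infty>B_1=\sum_{k\ge1}q_0^kT_{2k}Q_{2k-1}\ge\sum_{k\ge1}q_0^kM_{2k-2}^2 .
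\]
By Parseval's identity, $M$ has no pole in $|u|\le q_0^{1/4}$. So $m>0$ on $[0,q_0^{1/4}]$, and also slightly beyond.
\end{proof}

This lemma allows us to use the standard approach to infinite positive systems (compare \cite{DGM}). We rely on the following form of the Perron--Frobenius theorem \cite[Theorem V.5.2]{Sch}. If a compact, positive, irreducible operator on a Banach lattice has positive spectral radius, then this radius is an algebraically simple eigenvalue, with strictly positive right and left eigenvectors.

\begin{proof}[Proof of Theorem \ref{thm:cells}(ii)]
Consider the Banach space of triples $Y=(A,B,C)$ of series without constant term, with $A,C$ even and $B$ odd, under the norm $\sum_k(|A_k|+|B_k|+|C_k|)\rho^k$. Define $T$ and $Q$ from $Y$ by \eqref{eq:TQ}, let $A^*=T(q^{1/2}u)$, and put
\[
\Theta(q,Y)=\big(A^*,\ [A^*\Qb]_{>0},\ [A^*\Qb^2]_{>0}\big).
\]
The map $\Theta$ has nonnegative coefficients. It is analytic where $|q|<\rho^4$ and $\rho^2(1+\sum|A_k|\rho^k)<1$, and so is the right side of \eqref{eq:cell}. By Lemma \ref{lem:bound}, our solution $Y(q)$ of $Y=\Theta(q,Y)$ is continuous on $|q|\le q_0$ and stays in this region.

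Since $|q|^{1/2}/\rho<\rho$, the values of $\Theta$ are locally bounded even for the weights $\rho^{-k}$. So the derivative $L(q)=\Theta_Y(q,Y(q))$ is compact. For $q>0$, all its entries in the row and in the column of $B_1$ are positive. It is then irreducible, with positive spectral radius.

For $0<q<q_0$, apply the left eigenvector to $Y'=\Theta_q+LY'$. As $\Theta_q$ is positive, the spectral radius is less than $1$. The spectral radius is continuous on compact operators, so it is at most $1$ at $q_0$. If it were less than $1$, the implicit function theorem would continue $Y$ and $\Pi$ beyond $q_0$, contrary to Pringsheim's theorem. Hence it equals $1$. Let $\psi$ and $\chi$ be the right and left eigenvectors of $L(q_0)$, with $\chi(\psi)=1$.

Since $\chi(\Theta_q)>0$ and the eigenvalue is simple, the implicit function theorem parametrizes the solutions $(q,Y)$ near $(q_0,Y(q_0))$ analytically by $\eta=\chi(Y(q_0)-Y)$. Expanding the equation gives
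\[
Y=Y(q_0)-\eta\psi+O(\eta^2),\qquad q=q_0-\frac{\chi(\Theta_{YY}(\psi,\psi))}{2\chi(\Theta_q)}\,\eta^2+O(\eta^3),
\]
and the fraction is positive. The derivative of \eqref{eq:cell} in the direction $\psi$ is positive too. So $\Pi$ is an analytic function of $\sqrt{q_0-q}$ with a negative linear term.

Let $|q|=q_0$ and $q\ne q_0$. The entries of $L(q)$ are bounded in modulus by those of $L(q_0)$. The bound is strict for $\partial A^*_4/\partial B_1=2q^2+2q^3+\cdots$. Suppose that $L(q)Z=Z$ with $Z\ne0$. Then $|Z|\le L(q_0)|Z|$, and applying $\chi$ forces equality. So $|Z|$ is a positive multiple of $\psi$, and the strict bound contradicts the equality. By the Fredholm alternative and the implicit function theorem, $\Pi$ is analytic at $q$.

Singularity analysis now shows that $[q^h]\Pi\sim12\gamma\lambda^hh^{-3/2}$, with $\lambda=1/q_0$ and some $\gamma>0$. So the number of fixed fusenes with $h$ cells is asymptotic to $12\gamma\lambda^hh^{-5/2}$.

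It remains to show that those invariant under an element of order $2$ or $3$ are exponentially fewer. For a horizontal reflection, or a half-turn with an invariant strip, they are counted by $\sum_kq^kT_{2k}(q^2)$. This converges for some $q>q_0$, by Lemma \ref{lem:bound}. For a half-turn with an invariant seam, they are determined by a branch with $h/2$ cells.

For a vertical reflection, if $j$ cells are centred on the axis, then $h\ge3j-2$, and $(h+j)/2$ cells meet the open right half. For a rotation of order $3$, the wedge meets $(h-1)/3+r$ cells with $h\ge3r-2$, or $h/3+r$ cells with $h\ge3r$, according to the type of centre. In each of these cases we get a fusene with at most $(2h+1)/3$ cells, which determines the original one up to polynomially many choices. Burnside's lemma completes the proof.
\end{proof}

\section{Concluding Remarks}

Rooting the tree of strips at a marked strip, on an axis or at a centre gave the exact and asymptotic number of fusenes by hydrogens. By cells, we obtained an algorithm and the asymptotic form, but no closed formula for the generating function or for $\lambda$. The obstacle is that the dilation in \eqref{eq:q} destroys the second identity of Proposition \ref{pro:K}. It would be interesting to find a $q$-analogue of \eqref{eq:K}.

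There is also a connection with flat geometry. Replacing each vertex of a fusene by a triangle gives a flat triangulated disk with $s$ boundary edges and no chord. Attaching a half-infinite cylinder to each of these edges gives a meromorphic differential with one zero and prescribed residues. Such differentials were counted by Sugiyama \cite{Sug} and by Chen and Prado \cite{CP}, and their analogues for $k$-differentials by Chen, Gendron, Prado and Tahar \cite{CGPT}. The first two of these works suggested that closed walks should appear here. So did our recollection of an announcement by Budd relating flat disks with generic sides to half-plane walks. Our proofs use none of these results. They may offer a second route to Theorem \ref{thm:fixed} and to the roots $K(1,1)^{1/k}$ in the series $\Phi_k$, for which a bijective explanation is still missing.

\end{document}
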